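\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expc}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfy}{\mathbf{Y}}
\newcommand{\bfx}{\mathbf{X}}
\newcommand{\bfu}{\mathbf{U}}
\newcommand{\bfz}{\mathbf{Z}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfe}{\boldsymbol\varepsilon}
\newcommand{\xs}{\mathbf{X}^{\star}}
\newcommand{\nc}[1]{\|#1\|_{\mathcal{C}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{High-Dimensional Change-Point Estimation:\\ A Short Proof from One Pathwise Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

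\begin{document}
\maketitle

\begin{abstract}
We consider the estimator of Soh and Chandrasekaran, which locates changes in a sequence of structured high-dimensional signals by comparing denoised averages over adjacent windows. Their main theorem guarantees that it finds the correct number of change-points and localizes each one, under conditions governed by a Gaussian distance parameter. We give a short proof of this theorem, with no loss in any constant. A single deterministic inequality bounds the effect of the noise on the test statistic by a sum of two distances to fixed convex sets. One tail bound for that sum then yields detection, the absence of false alarms, and localization together. The argument slightly weakens the hypotheses and divides the bound on the failure probability by five. Since the sum is a convex function of the noise, the guarantee also extends to dependent and sub-Gaussian noise.
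\end{abstract}

\textbf{Keywords}: Filtered derivative; proximal denoising; Gaussian distance; concentration of measure.

\section{Introduction}

The goal of change-point estimation is to recover, from noisy data, the times at which a signal jumps. A classical tool is the \emph{filtered derivative} \cite{BasNik:93}, which compares the averages of the observations on the two sides of each candidate time. For signals in $\R^p$ the noise in these averages has size proportional to $\sqrt{p}$, and this is an obstacle when $p$ is large.

Soh and Chandrasekaran \cite{SohCha:17} addressed the obstacle for structured signals, such as sparse vectors and low-rank matrices, by passing each average through a proximal denoiser before the comparison. Their main theorem \cite[Theorem 3.1]{SohCha:17} replaces $\sqrt{p}$ by a parameter $\eta$ that measures the complexity of the signals. The denoiser makes the test statistic nonlinear in the data, and most of their proof is devoted to the mean and the fluctuations of the resulting nonlinear quantities.

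\subsection{Our contributions}

We give a proof in which the denoiser is eliminated before any probability is computed. The observations are
\begin{equation}\label{eq:model}
\bfy[t]=\xs[t]+\bfe[t]\in\R^p,\qquad t=1,\dots,n,
\end{equation}
where $n\geq2$, the signal is deterministic, and the $\bfe[t]\sim\mathcal{N}(0,\sigma^2I_{p\times p})$ are independent with $\sigma>0$. Write $\Delta_t:=\|\xs[t+1]-\xs[t]\|_2$ for $1\leq t<n$, so that the change-points form the set $\tau^\star:=\{t:\Delta_t>0\}$. Let $S[t]$ be the statistic of \cite{SohCha:17} with windows of length $\theta$. We show that for every signal and every realization of the noise,
\begin{equation}\label{eq:key}
\bigl|S[t]-\Delta_t\bigr|\;\leq\;N[t]+\sum_{s\neq t}\Bigl(1-\frac{|s-t|}{\theta}\Bigr)_{\!+}\Delta_s .
\end{equation}
Here $a_+=\max\{a,0\}$, and $N[t]$ is the sum of the distances from two noise averages to two deterministic convex sets. Every conclusion of the theorem can be read from \eqref{eq:key} on the single event that $\max_tN[t]$ is small. Beyond the subgradient optimality condition, the only outside result in the proof is the standard Gaussian concentration inequality, which \cite{SohCha:17} also uses.

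\subsection{Related work}

The closest work is the original proof in \cite{SohCha:17}, and we know of no other proof of the theorem. (Our comparisons and numbering refer to the arXiv version.) That proof introduces one event each for detection, false alarms and localization, and estimates their probabilities in three separate arguments. It relies on bounds for the expected denoising error (Proposition 7.5 there), and on Lipschitz properties of the denoiser, of its error, and of the statistic (Lemma 7.6, Corollary 7.7, Proposition 7.8). Localization further requires upper and lower bounds on $\expc S[t]$ and a union bound over pairs of a change-point and an offset. Our proof has one event and one tail estimate. It needs no expectation of a denoised quantity and none of these three Lipschitz statements.

Several ingredients are borrowed. The deterministic denoising bound in Lemma \ref{lem:prox} is due to Oymak and Hassibi \cite{OymHas:16}, and is a form of Moreau's non-expansiveness property \cite{Mor:65}; we reproduce its short proof. Soh and Chandrasekaran already apply such a bound to windows that straddle a change. The triangular profile in \eqref{eq:key}, familiar from moving-sum methods \cite{EicKir:18}, appears in their estimate of $\expc S[t]$, and they too treat a pair of windows jointly in the localization step. Arguing deterministically on one good event is common in change-point analysis; see, for example, \cite{Fry:14,NiuZha:12,PilCarVer:20}. What we add is the choice of the functional $N[t]$ and the inequality \eqref{eq:key}, which bring the denoised estimator within reach of such an argument while preserving the constants.

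\subsection{Paper outline}

Section \ref{sec:background} fixes notation. Section \ref{sec:main} recalls the algorithm, states the theorem, and derives it from one proposition. Section \ref{sec:extensions} records two by-products, and Section \ref{sec:conclusions} concludes. The Appendix contains the remaining proofs.

\section{Background on Proximal Denoising}\label{sec:background}

\subsection{Gauges and proximal operators}

As in \cite{SohCha:17}, let $\mathcal{C}\subset\R^p$ be a convex set with the origin in its interior. Its gauge, or Minkowski functional, is $\nc{\bfx}:=\inf\{a>0:\bfx\in a\mathcal{C}\}$. The main examples are atomic norms \cite{CRPW:12}, such as the $\ell_1$-norm and the nuclear norm. The gauge is finite and convex, so each subdifferential $\partial\nc{\bfx}$ is nonempty and convex. For $\lambda\geq0$, the proximal denoiser is
\begin{equation}\label{eq:prox}
\prox(\bfy):=\argmin_{\bfx\in\R^p}\ \tfrac12\|\bfy-\bfx\|_2^2+\lambda\nc{\bfx}.
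\end{equation}

\subsection{Gaussian distance and concentration}

Let $\dist$ denote Euclidean distance. The complexity of the collection $\mathcal{X}=\{\xs[1],\dots,\xs[n]\}$ is measured by its \emph{Gaussian distance}
\begin{equation}\label{eq:eta}
\eta=\eta_{\mathcal{C}}(\mathcal{X}):=\inf_{\tilde\lambda\geq0}\ \max_{\bfx\in\mathcal{X}}\ \expc\bigl[\dist(\bfg,\tilde\lambda\cdot\partial\nc{\bfx})\bigr],\qquad \bfg\sim\mathcal{N}(0,I_{p\times p}).
\end{equation}
We use Gaussian concentration in the following form \cite[Theorem 5.6]{BLM:13}. If $F$ is an $L$-Lipschitz function of a standard Gaussian vector, then
\begin{equation}\label{eq:conc}
\prob(F\geq\expc F+u)\leq\exp\bigl(-u^2/(2L^2)\bigr)\qquad\text{for all }u>0.
\end{equation}

\section{A Pathwise Analysis of Change-Point Estimation}\label{sec:main}

\subsection{Motivation}

The statistic at time $t$ compares a window ending at $t$ with a window starting at $t+1$. If a window straddles a change, the average of the signal over it need not belong to $\mathcal{X}$, and $\eta$ gives no control at that average. We therefore always measure the left estimate against $\xs[t]$ and the right estimate against $\xs[t+1]$. These reference points lie in $\mathcal{X}$ and are exactly $\Delta_t$ apart, wherever $t$ is. This is why one inequality covers all times.

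We also bound the noise in the two windows as a sum. Bounding each window separately would put $r\sqrt{2\log n}$ in the localization error below, whereas the theorem asserts $r\sqrt{\log n}$.

\subsection{The algorithm and its guarantee}

The algorithm of \cite{SohCha:17} takes an integer $\theta\geq1$, a threshold $\gamma>0$, and a weight $\lambda\geq0$. Put $\mathcal{I}:=\{\theta,\dots,n-\theta\}$.
\begin{enumerate}
\item \textbf{[Filtering]:} Form $\bar{\bfy}[j]=\frac1\theta\sum_{i=j}^{j+\theta-1}\bfy[i]$ for $1\leq j\leq n-\theta+1$.
\item \textbf{[Denoising]:} Set $\hat{\bfx}[j]=\prox(\bar{\bfy}[j])$.
\item \textbf{[Differencing]:} Set $S[t]=\|\hat{\bfx}[t+1]-\hat{\bfx}[t-\theta+1]\|_2$ for $t\in\mathcal{I}$.
\item \textbf{[Thresholding]:} Retain the times $t\in\mathcal{I}$ with $S[t]\geq\gamma$.
\item \textbf{[Output]:} Split the retained times into groups by cutting at every gap larger than $\theta$. The estimate $\hat\tau$ consists of one maximizer of $S$ from each group, with ties broken arbitrarily.
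\end{enumerate}
Let $\Delta_{\min}:=\min_{t\in\tau^\star}\Delta_t$, and let $T_{\min}$ be the least distance between two distinct change-points. A minimum over the empty set is $+\infty$.

\begin{theorem}[Soh and Chandrasekaran]\label{thm:main}
In the model \eqref{eq:model}, let $r>1$, and assume that $\tau^\star\subset[T_{\min}/4,\,n-T_{\min}/4]$ and
\begin{equation}\label{eq:snr}
\Delta_{\min}^2T_{\min}\geq64\sigma^2\{\eta+r\sqrt{2\log n}\}^2 .
\end{equation}
Run the algorithm with any parameters such that
\begin{enumerate}
\item $\theta\leq T_{\min}/4$,
\item $\frac{2\sigma}{\sqrt\theta}\{\eta+r\sqrt{2\log n}\}\leq\gamma\leq\Delta_{\min}/2$, and
\item $\lambda=\frac{\sigma}{\sqrt\theta}\lambda^\star$, where $\lambda^\star$ attains the infimum in \eqref{eq:eta}.
\end{enumerate}
Then, with probability greater than $1-5n^{1-r^2}$, we have $|\hat\tau|=|\tau^\star|$ and
\begin{equation}\label{eq:loc}
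|\hat t_i-t_i^\star|\leq\min\Bigl\{\frac{4\sigma\sqrt\theta}{\Delta_{\min}}\bigl(\eta+r\sqrt{\log n}\bigr),\ \theta\Bigr\}\qquad\text{for all }i,
\end{equation}
where $\hat t_i$ and $t_i^\star$ list $\hat\tau$ and $\tau^\star$ in increasing order.
\end{theorem}

\paragraph{Remark.} In \cite{SohCha:17} the first term of \eqref{eq:loc} is written as $(4r\sqrt{\log n}/\eta+4)\frac{\sigma\eta}{\Delta_{\min}}\sqrt\theta$, which is the same number. The inequality \eqref{eq:snr} follows from conditions 1 and 2, so it plays no separate role in the proof.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Write $\bar{\bfe}[j]:=\frac1\theta\sum_{i=j}^{j+\theta-1}\bfe[i]$. For $t\in\mathcal{I}$, define
\begin{equation}\label{eq:N}
N[t]:=\dist\bigl(\bar{\bfe}[t-\theta+1],\,\lambda\cdot\partial\nc{\xs[t]}\bigr)+\dist\bigl(\bar{\bfe}[t+1],\,\lambda\cdot\partial\nc{\xs[t+1]}\bigr),
\end{equation}
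and set
\[
\rho:=\frac{2\sigma}{\sqrt\theta}\bigl(\eta+r\sqrt{\log n}\bigr).
\]

\begin{proposition}\label{prop:main}
Let $t\in\mathcal{I}$.
\begin{enumerate}
\item[(i)] The inequality \eqref{eq:key} holds for every signal, every noise realization, and every $\lambda\geq0$.
\item[(ii)] In the model \eqref{eq:model}, with $\lambda$ as in condition 3, we have $\prob(N[t]\geq\rho)\leq n^{-r^2}$.
\end{enumerate}
\end{proposition}

Each part takes a few lines and is proved in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apart from condition 3, we use only the following consequences of the hypotheses:
\begin{equation}\label{eq:weak}
\tau^\star\subset\mathcal{I},\qquad T_{\min}\geq3\theta,\qquad\rho\leq\gamma\leq\Delta_{\min}-\rho .
\end{equation}
The last of these holds because $\rho\leq\gamma\leq\Delta_{\min}/2$. Since $|\mathcal{I}|<n$, Proposition \ref{prop:main}(ii) and a union bound show that, with probability greater than $1-n^{1-r^2}$, we have $N[t]<\rho$ for all $t\in\mathcal{I}$. Fix such an outcome.

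Any $t\in\mathcal{I}$ has at most one change-point at distance less than $\theta$. Hence \eqref{eq:key} gives
\begin{align}
S[t]&<\rho\leq\gamma&&\text{if }|t-s|\geq\theta\text{ for all }s\in\tau^\star,\label{eq:far}\\
S[s]&>\Delta_s-\rho\geq\gamma&&\text{if }s\in\tau^\star,\label{eq:at}\\
S[t]&<\bigl(1-|t-s|/\theta\bigr)\Delta_s+\rho&&\text{if }s\in\tau^\star\text{ and }|t-s|<\theta.\label{eq:near}
\end{align}
For $s\in\tau^\star$, let $G_s$ be the set of retained times at distance less than $\theta$ from $s$. By \eqref{eq:far}, these sets cover all retained times. By \eqref{eq:at}, $G_s$ contains $s$, so its consecutive elements are less than $\theta$ apart. Distinct sets $G_s$ are more than $T_{\min}-2\theta\geq\theta$ apart. Thus the sets $G_s$ are exactly the groups formed by the algorithm, and they occur in the same order as the change-points. In particular, $|\hat\tau|=|\tau^\star|$.

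The time $\hat t$ selected from $G_s$ satisfies $S[\hat t]\geq S[s]$. Comparing \eqref{eq:at} with \eqref{eq:near} yields
\begin{equation}\label{eq:sharp}
|\hat t-s|<\frac{2\rho\,\theta}{\Delta_s}=\frac{4\sigma\sqrt\theta}{\Delta_s}\bigl(\eta+r\sqrt{\log n}\bigr).
\end{equation}
Since $\Delta_s\geq\Delta_{\min}\geq2\rho$, both bounds in \eqref{eq:loc} follow.
\end{proof}

\section{Tradeoffs and Extensions}\label{sec:extensions}

The argument gives somewhat more than Theorem \ref{thm:main}. Nothing in this section is needed for that theorem.

\subsection{Spacing and size of the changes}

The proof in Section \ref{sec:proof} establishes the following statement as it stands.

\begin{corollary}\label{cor:sharp}
In the model \eqref{eq:model}, let $r>1$, and assume \eqref{eq:weak} and condition 3 of Theorem \ref{thm:main}. With probability greater than $1-n^{1-r^2}$, we have $|\hat\tau|=|\tau^\star|$, and \eqref{eq:sharp} holds with $(\hat t,s)=(\hat t_i,t_i^\star)$ for every $i$.
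\end{corollary}

Each change is thus localized according to its own size. An admissible threshold exists precisely when $\Delta_{\min}\geq2\rho$. If $\theta=T_{\min}/3$ is an integer and $\tau^\star\subset\mathcal{I}$, this requirement reads
\[
\Delta_{\min}^2T_{\min}\geq48\sigma^2\{\eta+r\sqrt{\log n}\}^2,
\]
which is the tradeoff \eqref{eq:snr} with smaller constants.

\subsection{Dependent and non-Gaussian noise}

The quantity $N[t]$ is a convex function of the noise. The denoising error, to which concentration is applied in \cite{SohCha:17}, need not be convex. Indeed, for scalar soft-thresholding with $x,\lambda>0$, the map $\varepsilon\mapsto|\prox(x+\varepsilon)-x|$ equals $x$ on an interval and vanishes at $\varepsilon=\lambda$. Convexity lets us transfer the guarantee to other noise distributions.

\begin{corollary}\label{cor:convex}
Theorem \ref{thm:main} and Corollary \ref{cor:sharp} remain true, with the same $\eta$ and the same constants, if the only assumption on the stacked noise $\bfe=(\bfe[1],\dots,\bfe[n])$ is
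\begin{equation}\label{eq:cx}
\expc\,\phi(\bfe)\leq\expc\,\phi(\sigma\mathbf{G})\quad\text{for every convex }\phi:\R^{np}\to[0,\infty),
\end{equation}
where $\mathbf{G}$ is a standard Gaussian vector in $\R^{np}$.
\end{corollary}

The proof is in the Appendix. Condition \eqref{eq:cx} holds for every centered Gaussian $\bfe$ with covariance $\Sigma\preceq\sigma^2I$: add an independent $\mathcal{N}(0,\sigma^2I-\Sigma)$ vector and apply Jensen's inequality. It also holds for sub-Gaussian noise. Namely, suppose that $\bfe$ is centered and that $\prob(|\langle\mathbf{v},\bfe\rangle|>\kappa u)\leq2e^{-u^2/2}$ for all unit vectors $\mathbf{v}\in\R^{np}$ and all $u\geq0$. Van Handel's comparison theorem \cite[Theorem 1.1]{vHa:25} then states that \eqref{eq:cx} holds with $\sigma=c\kappa$ for a universal constant $c$; see also \cite{SonTal:26}. Neither example requires independence across time or across coordinates.

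\section{Conclusions}\label{sec:conclusions}

The guarantee of Soh and Chandrasekaran follows from the deterministic inequality \eqref{eq:key} and one tail bound. The distribution of the noise enters only through $\max_tN[t]$. To analyze the same estimator under another noise model, such as one with heavy tails, it therefore suffices to bound the distance from a noise average to a fixed convex set.

\section{Appendix}

Sections \ref{sec:applemma} and \ref{sec:appmain} complete the proof of Theorem \ref{thm:main}. Section \ref{sec:appext} treats the extension to other noise distributions.

\subsection{A deterministic bound for proximal denoising}\label{sec:applemma}

\begin{lemma}[Oymak and Hassibi \cite{OymHas:16}]\label{lem:prox}
For all $\bfx,\bfy\in\R^p$,
\[
\|\prox(\bfy)-\bfx\|_2\leq\dist\bigl(\bfy-\bfx,\ \lambda\cdot\partial\nc{\bfx}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\bfu=\prox(\bfy)$ and $\bfz\in\lambda\cdot\partial\nc{\bfx}$. Optimality in \eqref{eq:prox} means that $\bfy-\bfu\in\lambda\cdot\partial\nc{\bfu}$. By the definition of a subgradient,
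\[
\langle\bfz,\bfu-\bfx\rangle\leq\lambda\nc{\bfu}-\lambda\nc{\bfx}\leq\langle\bfy-\bfu,\bfu-\bfx\rangle .
\]
Hence $\|\bfu-\bfx\|_2^2\leq\langle\bfy-\bfx-\bfz,\bfu-\bfx\rangle$. Apply the Cauchy--Schwarz inequality and take the infimum over $\bfz$.
\end{proof}

\subsection{Proofs of results from Section \ref{sec:main}}\label{sec:appmain}

\begin{proof}[Proof of Proposition \ref{prop:main}]
\emph{Part (i).} Lemma \ref{lem:prox} and the triangle inequality give, for every $j$ and every $\bfx\in\R^p$,
\[
\|\hat{\bfx}[j]-\bfx\|_2\leq\dist\bigl(\bar{\bfe}[j],\,\lambda\cdot\partial\nc{\bfx}\bigr)+\frac1\theta\sum_{i=j}^{j+\theta-1}\|\xs[i]-\bfx\|_2 .
\]
Take $(j,\bfx)=(t-\theta+1,\xs[t])$ and $(j,\bfx)=(t+1,\xs[t+1])$, and bound each $\|\xs[i]-\bfx\|_2$ by the sum of the intervening jumps. This gives
\begin{align*}
\bigl|S[t]-\Delta_t\bigr|&\leq\|\hat{\bfx}[t-\theta+1]-\xs[t]\|_2+\|\hat{\bfx}[t+1]-\xs[t+1]\|_2\\
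&\leq N[t]+\frac1\theta\sum_{i=t-\theta+1}^{t}\ \sum_{s=i}^{t-1}\Delta_s+\frac1\theta\sum_{i=t+1}^{t+\theta}\ \sum_{s=t+1}^{i-1}\Delta_s .
\end{align*}
In the double sums $\Delta_t$ never occurs, and each $\Delta_s$ with $s\neq t$ occurs $(\theta-|s-t|)_+$ times. This is \eqref{eq:key}.

\emph{Part (ii).} The two windows are disjoint, so $\bfg=\frac{\sqrt\theta}{\sigma}\bar{\bfe}[t-\theta+1]$ and $\bfg'=\frac{\sqrt\theta}{\sigma}\bar{\bfe}[t+1]$ together form a standard Gaussian vector in $\R^{2p}$. By condition 3, $N[t]=\frac{\sigma}{\sqrt\theta}F$, where
\begin{equation}\label{eq:F}
F:=\dist\bigl(\bfg,\,\lambda^\star\cdot\partial\nc{\xs[t]}\bigr)+\dist\bigl(\bfg',\,\lambda^\star\cdot\partial\nc{\xs[t+1]}\bigr).
\end{equation}
Each summand has mean at most $\eta$ and is $1$-Lipschitz in its own argument. Thus $\expc F\leq2\eta$, and $F$ is $\sqrt2$-Lipschitz in $(\bfg,\bfg')$. By \eqref{eq:conc},
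\[
\prob(N[t]\geq\rho)=\prob\bigl(F\geq2\eta+2r\sqrt{\log n}\bigr)\leq\exp\bigl(-(2r\sqrt{\log n})^2/4\bigr)=n^{-r^2}.\qedhere
\]
\end{proof}

\subsection{Proofs of results from Section \ref{sec:extensions}}\label{sec:appext}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
Only Proposition \ref{prop:main}(ii) used the distribution of the noise. We reprove it by the standard device of comparing exponential moments, as in \cite{KhrChe:26}, for example. An $L$-Lipschitz function $H$ of a standard Gaussian vector satisfies $\expc e^{aH}\leq\exp(a\,\expc H+a^2L^2/2)$ for all real $a$ \cite[Theorem 5.5]{BLM:13}.

Let $a=r\sqrt{\log n}$, and regard $F$ in \eqref{eq:F} as a function of $\bfe$. The distance to a convex set is convex and $(\bfg,\bfg')$ is linear in $\bfe$, so $e^{aF}$ is convex. By \eqref{eq:cx}, its mean is at most its mean under the model \eqref{eq:model}, which is at most $\exp(2a\eta+a^2)$. Markov's inequality now gives
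\[
\prob(N[t]\geq\rho)=\prob(F\geq2\eta+2a)\leq e^{-a^2}=n^{-r^2}.\qedhere
\]
\end{proof}

\end{document}
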